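\documentclass[12pt,reqno,a4paper]{amsproc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cla}{Claim}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{que}{Question}[section]
\DeclareMathOperator{\ric}{Ric}

\begin{document}

\title[An explicit extension of boundary metrics]{Boundary Metrics and an Explicit Positive Scalar Curvature Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Shi, Wang and Wei that every metric on the boundary of a compact manifold is induced by a metric of positive scalar curvature (see Theorem \ref{extension}). The extension is a convex combination of two metrics times an explicit conformal factor (see Theorem \ref{explicit}), and its curvature is controlled by one pointwise inequality. The proof needs no parabolic or elliptic equation, no gluing theorem and no $h$-principle. It gives positive Ricci curvature with no further work.
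\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section1}

A basic issue in the study of positive scalar curvature (PSC) is how much it restricts the geometry of a boundary. Throughout, $X$ is a smooth compact manifold of dimension $n\geq2$ with boundary $Y$, and every component of $X$ meets $Y$. Metrics and functions are smooth up to the boundary. In an early version of \cite{Gro23}, M. Gromov asked whether the intrinsic geometry of $Y$ is restricted at all.

\begin{que}\label{question}
Is every Riemannian metric on $Y$ induced by a PSC metric on $X$?
\end{que}

Y. Shi, W. Wang and G. Wei showed that the answer is yes.

\begin{thm}[\cite{SWW}, Theorem 1.1]\label{extension}
For every Riemannian metric $\gamma$ on $Y$, there is a Riemannian metric $g$ on $X$ with $g|_Y=\gamma$ and $R_g>0$.
\end{thm}

P. Miao \cite{Miao21} used this theorem to rule out fill-ins with nonnegative scalar curvature and pointwise large mean curvature.

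The proof in \cite{SWW} has three ingredients. An initial PSC metric on $X$ is taken from Kazdan--Warner \cite{KW} or from Gromov's $h$-principle \cite{Gro69}. A neck joining its boundary metric to $\gamma$ is built by solving Bartnik's parabolic quasi-spherical equation \cite{Bartnik}. The corner where the neck is attached is then removed by Miao's mollification \cite{Miao02} and a conformal correction. Gromov simplified the construction of the neck (see Section 3.12 of \cite{Gro23}). Building on this, W. Wang and J. Zhu \cite{WZ} recently obtained a neck of positive Ricci curvature from an ordinary differential inequality, and attached it by Perelman's gluing theorem \cite{Per}. These are the simplest proofs we know of. Both still quote an existence theorem for the initial metric and a smoothing theorem for the corner.

The proof given here has no neck and no corner, and it constructs the initial metric too. By a \emph{defining function} we mean a smooth $\rho:X\to[0,\frac12]$ with $\rho^{-1}(0)=Y$ and $d\rho\neq0$ along $Y$. We prove the following.

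\begin{thm}\label{explicit}
$(1)$ There is a metric $g_1$ on $X$ with $\ric_{g_1}>0$.

$(2)$ Let $g_1$ be any such metric, $g_0$ an arbitrary metric on $X$, and $\rho$ a defining function. Then for all sufficiently small $a>0$,
\begin{equation}\label{formula}
g=\Big(1+\frac{\rho}{\delta}\Big)^{2a}\left[g_1+\Big(1+\frac{\rho}{\delta}\Big)^{-a^2}(g_0-g_1)\right],
\qquad \delta=a^{2/a^2},
\end{equation}
is a metric on $X$ with $\ric_g>0$.
\end{thm}

Since $g=g_0$ at the points of $Y$, Theorem \ref{extension} follows at once. The reason \eqref{formula} works is that its two exponents have different orders. Put $r=\rho+\delta$. Near $Y$, the conformal factor creates positive curvature of size $a/r^2$, while the passage from $g_0$ to $g_1$ costs only $O(a^2/r^2)$. Away from $Y$, the curvature of $g_1$ dominates both effects. Part (1) comes from the same estimate, with a function $r$ that has no critical points.

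It is remarked in \cite{SWW} that any sufficiently negative mean curvature can be prescribed along with $\gamma$. Our estimate gives this as well. Mean curvature is taken with respect to the outward normal, and equals $n-1$ for the Euclidean unit ball.

\begin{cor}\label{meancurvature}
For every metric $\gamma$ on $Y$, there is a constant $H_0=H_0(X,\gamma)$ such that each smooth function $H\leq H_0$ on $Y$ is the mean curvature of an extension of $\gamma$ with positive Ricci curvature.
\end{cor}

Several ideas in the proof come from earlier work. Starting from a positively curved metric and then correcting its boundary value is the plan of \cite{SWW}. Interpolating slowly on the scale of $\log r$ is the familiar logarithmic cutoff device (see for instance \cite{BH}). The favorable gradient term produced by a small power of a function is also well known; it is used for scalar curvature in Section 2 of \cite{AFH}. In part (1), the lapse is a function of one variable, as in the necks of \cite{WZ} that follow \cite{Gro23}, but here it is applied to a foliation of the whole of $X$. Our contribution is to combine these into global formulas.

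\begin{rem}
The existence of extensions with positive Ricci curvature is due to Wang--Zhu \cite{WZ}. In \cite{Gro23} and \cite{WZ} one can moreover prescribe an arbitrary positive lower bound for the curvature. That refinement is not part of Theorem \ref{extension}, and we do not reprove it.
\end{rem}

Two sections follow. Section \ref{section2} contains the pointwise inequality. In Section \ref{section3}, we apply it to prove Theorem \ref{explicit}, Theorem \ref{extension} and Corollary \ref{meancurvature}.

\section{Curvature estimate for conformal changes of slowly varying metrics}\label{section2}

In this section, we work in one coordinate chart. We write $g_E$ for the Euclidean metric of the chart, $\partial$ for coordinate derivatives, and $|\cdot|$ for Euclidean norms.

\begin{lm}\label{key}
Let $\Lambda\geq1$ and $0<\varepsilon\leq1$. Suppose that two metrics $\bar g$, $\hat g$ and a smooth function $r$ with $0<r\leq1$ satisfy
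\begin{equation}\label{bounded}
\Lambda^{-1}g_E\leq\bar g,\,\hat g\leq\Lambda g_E,
\qquad
|\partial\bar g|+|\partial^2\bar g|+|\partial r|+|\partial^2r|\leq\Lambda,
\end{equation}
and that the difference $k=\hat g-\bar g$ satisfies
\begin{equation}\label{slow}
r|k|+r|\partial k|+r^2|\partial^2k|\leq\Lambda\varepsilon.
\end{equation}
Then for $0<a\leq\frac1n$, the metric $g=r^{2a}\hat g$ satisfies
\begin{equation}\label{keyineq}
r^2\ric_g\geq r^2\ric_{\bar g}+\left(ca|\partial r|^2-Car-C\varepsilon\right)g_E,
\end{equation}
where $c,C>0$ depend only on $n$ and $\Lambda$.
\end{lm}

Note that $k$ need not be small where $r\leq\varepsilon$. The first claim below measures the gain from the conformal factor, and the second the cost of replacing $\bar g$ by $\hat g$. Both are made under the assumptions of the lemma, and $\nabla^2$ denotes the Hessian of $\hat g$.

\begin{cla}\label{gain}
We have
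\[
r^2\ric_g\geq r^2\ric_{\hat g}+a\Big(\frac2n|dr|^2_{\hat g}-2nr|\nabla^2r|_{\hat g}\Big)\hat g.
\]
\end{cla}

\begin{cla}\label{cost}
For some $C=C(n,\Lambda)$, we have
\[
r^2|\ric_{\hat g}-\ric_{\bar g}|\leq C\varepsilon,
\qquad
r|\nabla^2r|\leq C(r+\varepsilon).
\]
\end{cla}

\begin{proof}[Proof of Claim \ref{gain}]
With $\Delta=\operatorname{tr}_{\hat g}\nabla^2$, the conformal change formula (Theorem 1.159 in \cite{Besse}) reads
\[
\ric_{e^{2\varphi}\hat g}=\ric_{\hat g}-(n-2)\left(\nabla^2\varphi-d\varphi\otimes d\varphi\right)-\left(\Delta\varphi+(n-2)|d\varphi|_{\hat g}^2\right)\hat g.
\]
For $\varphi=a\log r$ it becomes
\begin{align*}
r^2\left(\ric_g-\ric_{\hat g}\right)={}&(n-2)a(1+a)\,dr\otimes dr+a\big(1-(n-2)a\big)|dr|^2_{\hat g}\,\hat g\\
&-ar\left((n-2)\nabla^2r+(\Delta r)\hat g\right).
\end{align*}
The first term on the right is nonnegative. In the second, $1-(n-2)a\geq\frac2n$. The third is at least $-2nar|\nabla^2r|_{\hat g}\,\hat g$.
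\end{proof}

\begin{proof}[Proof of Claim \ref{cost}]
In coordinates, the Ricci tensor of a metric is a linear expression in its second derivatives plus a quadratic expression in its first derivatives. The coefficients are smooth functions of the matrix of the metric, so they are bounded and Lipschitz on the compact convex set of symmetric matrices between $\Lambda^{-1}g_E$ and $\Lambda g_E$. Hence \eqref{bounded} gives
\[
|\ric_{\hat g}-\ric_{\bar g}|\leq C\left(|k|+|\partial k|+|\partial k|^2+|\partial^2k|\right).
\]
The Christoffel symbols of $\hat g$ are bounded by $C|\partial\hat g|$, so \eqref{bounded} also gives
\[
|\nabla^2r|\leq|\partial^2r|+C|\partial\hat g||\partial r|\leq C\left(1+|\partial k|\right).
\]
Multiply these inequalities by $r^2$ and $r$ respectively, and use \eqref{slow} together with $r\leq1$ and $\varepsilon\leq1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
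Insert Claim \ref{cost} into Claim \ref{gain}, and compare $\hat g$ with $g_E$ by \eqref{bounded}. This gives \eqref{keyineq} with $c=2/(n\Lambda^2)$.
\end{proof}

\section{Extension of boundary metrics and prescription of the mean curvature}\label{section3}

In this section, we apply Lemma \ref{key} three times. Each time we use finitely many charts, and a single $\Lambda$ serves for all of them and for all values of the small parameter. The positive constants $c$ and $C$ may change from line to line, but never depend on that parameter.

\begin{proof}[Proof of Theorem \ref{explicit} $(1)$]
We may assume that $X$ is connected. Take a Morse function $f<0$ on the double of $X$. The double is connected and $n\geq2$, so a diffeomorphism moves the finitely many critical points into the complement of $X$. Thus we may assume that $df\neq0$ on a neighborhood of $X$.

On this neighborhood choose a metric $g_*$ with $|df|_{g_*}=1$, by conformally rescaling an arbitrary metric, and set $h=g_*-df^2$. Transporting local coordinates $x=(x^1,\dots,x^{n-1})$ of a level set along the gradient flow of $f$, we get charts $(f,x)$ in which
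\[
h=h_{ij}(f,x)\,dx^idx^j
\]
with $(h_{ij})$ positive definite. Cover $X$ by finitely many such charts. After shrinking them, we may assume that $(h_{ij})$, its inverse, and its first and second derivatives are bounded.

For $0<\varepsilon\leq1$, define on all of $X$
\[
r=\varepsilon e^{f/\varepsilon},\qquad\hat g=dr^2+h,\qquad g_1=r^{2/n}\hat g.
\]
Then $0<r<\varepsilon$. We apply Lemma \ref{key} in the coordinates $(r,x)$, with $\bar g=g_E$. Condition \eqref{bounded} is clear. The components of $k=\hat g-g_E$ are functions of $(f,x)$ that do not depend on $\varepsilon$ and are bounded in $C^2$. Moreover, $f=\varepsilon\log(r/\varepsilon)$ satisfies
\[
r\,\partial_rf=\varepsilon,\qquad r^2\,\partial_r^2f=-\varepsilon.
\]
By the chain rule, the left side of \eqref{slow} is at most $C(r+\varepsilon)\leq2C\varepsilon$, so \eqref{slow} holds too. Since $\ric_{\bar g}=0$, $|\partial r|=1$ and $r<\varepsilon$, inequality \eqref{keyineq} with $a=\frac1n$ gives
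\[
r^2\ric_{g_1}\geq\Big(\frac cn-C\varepsilon\Big)g_E.
\]
This is positive for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit} $(2)$]
For $0<a\leq\frac1n$, set
\[
\varepsilon=a^2,\qquad\delta=\varepsilon^{1/\varepsilon},\qquad r=\rho+\delta,\qquad\chi=(\delta/r)^{\varepsilon}=\varepsilon r^{-\varepsilon}.
\]
Then $\delta\leq r\leq1$ and $0<\chi\leq1$. So $\hat g=\chi g_0+(1-\chi)g_1$ is a metric, and \eqref{formula} says that $g=\delta^{-2a}r^{2a}\hat g$. The constant factor $\delta^{-2a}$ does not change the Ricci tensor.

Fix finitely many charts covering $X$, each relatively compact in a larger chart, and take $\bar g=g_1$. Condition \eqref{bounded} holds uniformly in $a$, because $\partial r=\partial\rho$ and $\hat g$ is a convex combination of two fixed metrics. Next,
\begin{gather*}
r\chi=\varepsilon r^{1-\varepsilon},\qquad r\,\partial\chi=-\varepsilon\chi\,\partial\rho,\\
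r^2\partial^2\chi=\varepsilon\chi\left((1+\varepsilon)\,\partial\rho\otimes\partial\rho-r\,\partial^2\rho\right).
\end{gather*}
All three are bounded by $C\varepsilon$. By the product rule, $k=\chi(g_0-g_1)$ satisfies \eqref{slow}. As $\ric_{g_1}\geq cg_E$, Lemma \ref{key} yields
\begin{equation}\label{final}
r^2\ric_g\geq\left(cr^2+ca|\partial\rho|^2-Car-Ca^2\right)g_E.
\end{equation}
Now $Car\leq\frac c2r^2+\frac{C^2}{2c}a^2$ and $\frac12r^2\geq a\rho^2$. Therefore, with a larger $C$,
\begin{equation}\label{final2}
r^2\ric_g\geq a\left(c\left(\rho^2+|\partial\rho|^2\right)-Ca\right)g_E.
\end{equation}
Since $\rho$ and $d\rho$ have no common zero on the compact manifold $X$, the function $\rho^2+|\partial\rho|^2$ has a positive lower bound in our charts. Hence $\ric_g>0$ for small $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Using a collar of $Y$ and a partition of unity, choose a defining function $\rho$ and a metric $g_0$ on $X$ that induces $\gamma$. Let $g$ be the metric given by Theorem \ref{explicit}. It equals $g_0$ where $\rho=0$, so it induces $\gamma$. Taking the trace of $\ric_g>0$ gives $R_g>0$.
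\end{proof}

Finally we turn to the mean curvature. Here only the conformal factor is needed.

\begin{proof}[Proof of Corollary \ref{meancurvature}]
Let $\bar g$ be the extension of $\gamma$ just constructed, so that $\ric_{\bar g}>0$. Let $\bar H$ be its mean curvature, and set $H_0=\min_Y\bar H-1$. Given a smooth function $H\leq H_0$, choose a defining function $\rho$ with
\[
(n-1)|d\rho|_{\bar g}=\bar H-H\quad\text{on }Y.
\]
To obtain one, multiply any defining function by a suitable positive function, and compose the product with $t\mapsto t/(1+2t)$.

For $0<a\leq\frac1n$, put $r=\rho+a$ and $g=(r/a)^{2a}\bar g$. Lemma \ref{key} with $\hat g=\bar g$ and $\varepsilon=a^2$ gives \eqref{final} again, and hence \eqref{final2}. So $\ric_g>0$ for small $a$. Write $g=e^{2\varphi}\bar g$ with $\varphi=a\log(1+\rho/a)$. On $Y$ we have $\varphi=0$ and $\partial_\nu\varphi=-|d\rho|_{\bar g}$, where $\nu$ is the outward unit normal. Thus $g$ induces $\gamma$, and its mean curvature is $\bar H+(n-1)\partial_\nu\varphi=H$.
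\end{proof}

\begin{thebibliography}{99}

\bibitem{AFH}
G. Antonelli, G. Frenck and B. Hanke, \emph{Spaces of metrics with positive spectral scalar curvature}, arXiv:2607.28467.

\bibitem{BH}
C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. \textbf{75} (2022), 1377--1415.

\bibitem{Bartnik}
R. Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993), 31--71.

\bibitem{Besse}
A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{Gro69}
M. Gromov, \emph{Stable mappings of foliations into manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 707--734.

\bibitem{Gro23}
M. Gromov, \emph{Four lectures on scalar curvature}, in: Perspectives in Scalar Curvature, Vol. 1, World Scientific, 2023; arXiv:1908.10612.

\bibitem{KW}
J. L. Kazdan and F. W. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. \textbf{10} (1975), 113--134.

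\bibitem{Miao02}
P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.

\bibitem{Miao21}
P. Miao, \emph{Nonexistence of NNSC fill-ins with large mean curvature}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2705--2709.

\bibitem{Per}
G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in: Comparison Geometry, MSRI Publ. \textbf{30}, Cambridge Univ. Press, 1997, 157--163.

\bibitem{SWW}
Y. Shi, W. Wang and G. Wei, \emph{Total mean curvature of the boundary and nonnegative scalar curvature fill-ins}, J. Reine Angew. Math. \textbf{784} (2022), 215--250; arXiv:2007.06756.

\bibitem{WZ}
W. Wang and J. Zhu, \emph{The metric extension problem under positive and negative curvature conditions}, arXiv:2609.21518.

\end{thebibliography}

\end{document}
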